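\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}

\title{Double-loop networks and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cyclic group of order $N$ has a two-generator Cayley digraph of diameter $\sqrt{3N}+O(N^{2/9+\eps})$, and that the error term is $O(N^{1/4-\delta})$ if one generator is required to be $1$. This lowers the exponent $1/4$ of Hwang--Xu and R\"odseth in the problem of Wong and Coppersmith. The networks are constructed from closed geodesics on modular curves which pass near the hexagonal point.
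\end{abstract}

\maketitle

\section{Introduction}

A \emph{double-loop network} is a directed graph on the vertex set $\Z/N$ with arcs
$$ i\longrightarrow i+s_1,\qquad i\longrightarrow i+s_2 $$
for two fixed steps $s_1,s_2\in\Z/N$. Write $d(N)$ for the least diameter of such a network, and $d_1(N)$ for the least diameter when $s_1=1$. The problem of estimating $d_1(N)$ goes back to Wong and Coppersmith \cite{WC}, and arbitrary steps were studied by Fiol, Yebra, Alegre and Valero \cite{FYAV}. The shortest paths in a network can be arranged into an L-shaped tile of area $N$, and optimising the shape of the tile gives
$$ d_1(N)\ \geq\ d(N)\ \geq\ \sqrt{3N}-2 . $$
Erd\H{o}s and Hsu \cite{EH} showed that $\sqrt{3N}$ is the correct main term. Hwang and Xu \cite{HX} gave a construction with error term $O(N^{1/4})$, and R\"odseth \cite{Ro} sharpened it to
$$ d_1(N)\leq \sqrt{3N}+(3N)^{1/4}+\tfrac52\qquad (N\geq 1200). $$
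In the other direction, Coppersmith showed that the error is at least a constant times $(\log N)^{1/4}$ infinitely often; see the surveys \cite{BCH, Hw}. To our knowledge it has remained open whether the exponent $1/4$ can be lowered, for either $d$ or $d_1$. We show that it can.

\begin{theorem}\label{thm-main}
For every $\eps>0$ we have
$$ d(N)=\sqrt{3N}+O_\eps\big(N^{2/9+\eps}\big). $$
The same estimate holds for $d_1(N)$ if $N$ has at most two distinct prime factors.
\end{theorem}

For general $N$ the requirement $s_1=1$ imposes a condition at every prime factor of $N$. A sieve deals with these, at some cost in the exponent.

\begin{theorem}\label{thm-unit}
There is an absolute constant $\delta>0$ such that for all $N$
$$ d_1(N)=\sqrt{3N}+O\big(N^{1/4-\delta}\big). $$
\end{theorem}

These theorems do not determine the true order of the error term, which remains open. Their implied constants are ineffective, because we use Siegel's theorem.

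Both proofs rest on a dictionary between tiles and indefinite binary quadratic forms (Proposition \ref{prps-dictionary}). Fix an integer $n$ slightly larger than $2\sqrt{3N}$ and put $\Delta=n^2-12N$, so that $\Delta$ is about $N^{1/2}$. A form of discriminant $\Delta$ which satisfies a congruence modulo $3$ determines a sublattice of $\Z^2$ of index $N$. If the geodesic of the form passes within distance $R$ of $\rho=e^{2\pi i/3}$, then the diameter of the resulting tile is at most $n/2+O(R\sqrt\Delta)$. The exponent $1/4$ corresponds to $R\asymp1$, and to improve it we must find geodesics in a shrinking ball about $\rho$.

Closed geodesics equidistribute by Duke's theorem \cite{Du}. Shrinking balls were treated by Young \cite{Yo} for Heegner points. Humphries \cite{Hu} treated closed geodesics of odd fundamental discriminant on the modular surface, down to radius $\Delta^{-1/18+\eps}$. Related results on ternary forms with one small variable are in \cite{FI, HR}. Proposition \ref{prps-equidistribution} follows the method of \cite{Yo, Hu}. We prove it here because we need a level structure, and because we have no control over the square part of $\Delta$. Equidistribution in spaces of lattices was applied to the diameters of random loop networks by Marklof and Str\"ombergsson \cite{MS}.

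\section{Preliminaries}

Throughout, $\eps$ is an arbitrarily small positive number and $K\geq1$ is an absolute constant. Both may change from line to line. Implied constants may depend on $\eps$. Vectors on which a matrix acts are column vectors.

\subsection{Networks and L-shaped tiles}

The diameter of a network is the least $j$ for which the $j$-fold sumset of $\{0,s_1,s_2\}$ is all of $\Z/N$. It is unchanged if this set is translated or multiplied by a unit. The following is the standard L-shape construction of \cite{WC, FYAV}.

\begin{lemma}\label{lemma-L}
Let $A=\left(\begin{smallmatrix} l&-y\\ -x&h\end{smallmatrix}\right)$ be an integer matrix of determinant $N$ whose entries have no common factor, with $0<x,y<\min(l,h)$. Then
$$ d(N)\leq l+h-\min(x,y)-2 . $$
The same bound holds for $d_1(N)$ if some $w\in\{(1,0),(0,1),(1,1)\}$ satisfies $Aw\not\equiv0 \pmod p$ for all primes $p\mid N$.
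\end{lemma}

\begin{proof}
Let $L\subset\Z^2$ be spanned by the rows of $A$. Then $\Z^2/L$ is cyclic of order $N$. Let $s_1,s_2$ be the images of the standard basis. In a given coset of $L$ choose $(i,j)$ with $i,j\geq0$ and $i+j$ minimal. The vectors $(l,-y)$, $(-x,h)$ and $(l-x,h-y)$ lie in $L$ and have positive coordinate sum, so subtracting any of them from $(i,j)$ produces a negative coordinate. Thus $i<l$, $j<h$, and either $i<l-x$ or $j<h-y$. This gives the first bound.

The quotients of $\Z^2/L$ by $s_2$, $s_1$ and $s_1-s_2$ have order equal to the greatest common divisor of the entries of $Aw$, for $w=(1,0)$, $(0,1)$ and $(1,1)$ respectively. Under the second hypothesis two elements of $\{0,s_1,s_2\}$ therefore differ by a generator. Translating and scaling turns the set into $\{0,1,s\}$.
\end{proof}

\subsection{Quadratic forms and closed geodesics}\label{section-forms}

Let $\Delta\equiv1\pmod 4$ be positive and not a square. Write $\Delta=k^2\Delta_0$ with $\Delta_0$ squarefree, and let $\chi$ be the real primitive character modulo $\Delta_0$. An integral form $F=[a,b,c]=aX^2+bXY+cY^2$ of discriminant $\Delta$ defines a geodesic
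$$ S_F=\{z\in\HH : a|z|^2+b\,\mathrm{Re}\,z+c=0\} $$
in the upper half plane. We have
\begin{equation}\label{eqn-distance}
\sinh\dist(z,S_F)=\frac{\big|a|z|^2+b\,\mathrm{Re}\,z+c\big|}{\sqrt\Delta\ \mathrm{Im}\,z}.
\end{equation}
The stabiliser $\Gamma_F$ of $F$ in $\SL_2(\Z)/\pm1$ is infinite cyclic, and $\Gamma_F\backslash S_F$ is a closed geodesic.

For an odd integer $r$ put
$$ C_{F,r}=\begin{pmatrix}(r-b)/2&-c\\ a&(r+b)/2\end{pmatrix}. $$
This is the unique matrix of trace $r$ with $F(v)=\det(v,C_{F,r}v)$ for all $v$, and its determinant is $(r^2-\Delta)/4$. Hence $C_{F\circ\gamma,r}=\gamma^{-1}C_{F,r}\gamma$ for $\gamma\in\SL_2(\Z)$.

Call $(m,r)$ \emph{admissible} if $m$ is odd, squarefree and prime to $k$, and $r^2\equiv\Delta\pmod m$. For a prime $p\mid m$ we then have $F\not\equiv0\pmod p$, so $C_{F,r}$ has rank one modulo $p$. Denote its kernel by
$$ \ell_p(F,r)\in\mathbb{P}^1(\mathbb{F}_p). $$
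The forms of discriminant $\Delta$ for which all these lines are spanned by $(1,0)$ make up the $\Gamma_0(m)$-invariant set
$$ \cQ_m(\Delta,r)=\{[a,b,c] : b^2-4ac=\Delta,\ a\equiv0,\ b\equiv r \ (\mathrm{mod}\ m)\}. $$
It depends only on $r$ modulo $m$. Choose $r_0$ odd with $kr_0\equiv r\pmod m$. For a $\Gamma_0(m)$-invariant function $g$ on $\HH$ put
$$ W_m(g)=\sum_{F\in\cQ_m(\Delta_0,r_0)/\Gamma_0(m)}\ \int_{\Gamma_F\backslash S_F}g\,ds . $$
The next two lemmas are standard, cf.\ \cite[Chapter I]{GKZ}.

\begin{lemma}\label{lemma-old}
If $em'\mid m$ and $g$ is $\Gamma_0(m')$-invariant, then $W_m(g(e\,\cdot))=W_{m'}(g)$. In particular $W_m(1)=W_1(1)$.
\end{lemma}

\begin{proof}
The group $\SL_2(\Z)$ acts transitively on $\prod_{p\mid m}\mathbb{P}^1(\mathbb{F}_p)$, and the lines $\ell_p(F,\pm r_0)$ depend equivariantly on $F$. Prescribe one sign and one line for each $p\mid m$. Then the forms having these lines, taken modulo the stabiliser of the lines, are in bijection with all forms modulo $\SL_2(\Z)$. The groups $\Gamma_F$ lie in that stabiliser.

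The map $z\mapsto ez$ sends $S_{[a,b,c]}$ to $S_{[a/e,b,ce]}$. It identifies $\cQ_m(\Delta_0,r_0)$ with the set of forms having $\ell_p(F,r_0)=\langle(1,0)\rangle$ for $p\mid m/e$ and $\ell_p(F,-r_0)=\langle(0,1)\rangle$ for $p\mid e$. It conjugates $\Gamma_0(m)$ to the stabiliser of these lines. By the first paragraph, the inclusion of this set into $\cQ_{m'}(\Delta_0,r_0)$ is a bijection on classes.
\end{proof}

We count geodesics near a point with a smooth weight. Fix a smooth $\Psi\geq0$ supported in $(-1,1)$ with $\Psi(0)=1$. For $0<R\leq1$ put
$$ \kappa_R(z,z')=c_R\,\Psi\!\left(\frac{\cosh\dist(z,z')-1}{\cosh R-1}\right), $$
where $c_R\asymp R^{-2}$ is chosen so that $\kappa_R(z,\cdot)$ has integral $1$ over $\HH$. Define
$$ w_R(F,z)=\int_{S_F}\kappa_R(z,z')\,ds(z'),\qquad
\cN(\Delta,r;z)=\sum_{F\in\cQ_m(\Delta,r)}w_R(F,z). $$
Then $0\leq w_R(F,z)\ll R^{-1}$, and $w_R(F,z)=0$ unless $\dist(z,S_F)<R$. For $n$ prime to $m$ let
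$$ T_ng(z)=\sum_{\alpha\beta=n}\ \sum_{0\leq j<\beta}g\Big(\frac{\alpha z+j}{\beta}\Big) $$
be the unnormalised Hecke operator.

\begin{lemma}\label{lemma-hecke}
As functions of $z$, we have
$$ \cN(\Delta,r)=\sum_{e\mid k}\mu(e)\chi(e)\,T_{k/e}\,\cN(\Delta_0,r_0). $$
\end{lemma}

\begin{proof}
Let $p\nmid 2m$ be a prime, and let $M$ run over the $p+1$ matrices defining $T_p$. They fix the line $\langle(1,0)\rangle$ modulo $m$, and $w_R(F,Mz)=w_R(F\circ M,z)$. Hence
$$ T_p\,\cN(\Delta,r;z)=\sum_{G\in\cQ_m(p^2\Delta,pr)}\nu(G)\,w_R(G,z), $$
where $\nu(G)$ counts the overlattices $\Z^2+\Z v/p$ of index $p$ on which $G$ is integral. Integrality means that $v$ lies in the radical of $G$ modulo $p$ and that $p^2\mid G(v)$.

If $p\nmid G$, the radical is a line, and the second condition follows from the first because $p^2$ divides the discriminant. So $\nu(G)=1$. If $G=pG'$, then $\nu(G)$ is the number of zeros of $G'$ in $\mathbb{P}^1(\mathbb{F}_p)$. This is $1+(\frac{\Delta}{p})$ if $p\nmid G'$, and $p+1$ otherwise. Therefore
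$$ T_p\,\cN(\Delta,r)=\cN(p^2\Delta,pr)+\Big(\frac{\Delta}{p}\Big)\cN(\Delta,r)+p\,\cN(\Delta/p^2,r/p), $$
where $r/p$ is taken modulo $m$ and the last term is absent unless $p^2\mid\Delta$. The lemma follows by induction from $T_{p^{j+1}}=T_pT_{p^j}-pT_{p^{j-1}}$ and multiplicativity.
\end{proof}

\subsection{Automorphic forms and $L$-functions}\label{section-automorphic}

Let $m$ be squarefree. The surface $\Gamma_0(m)\backslash\HH$ has area $\frac\pi3\psi(m)$, where $\psi(m)=\prod_{p\mid m}(p+1)$. Its spectrum consists of the constants, the cusp forms $u_j$ with eigenvalues $\frac14+t_j^2$, and the Eisenstein series $E_{\mathfrak a}(z,\frac12+it)$; see \cite{Iw}. We write $E(z,s)$ for the Eisenstein series of level one. A \emph{newform} is an $L^2$-normalised Hecke--Maass newform with trivial character. We use the following published results.

\begin{enumerate}
\item[(A)] \emph{Bases.} The orthonormal basis $u_j$ can be chosen so that each element has the form $\sum_{e\mid m/m'}\xi(e)f(ez)$, with $f$ a newform of level $m'\mid m$ and $\xi(e)\ll m^K$ \cite[\S5]{BM}. Each $E_{\mathfrak a}(z,\frac12+it)$ is a combination of the $E(ez,\frac12+it)$, $e\mid m$, with coefficients $\ll m^K$ \cite[\S3]{CI}. For $T\geq1$ there are $\ll m^KT^2$ indices with $|t_j|\leq T$. All $t_j$ are real when $m\leq3$.

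\item[(B)] \emph{Hecke eigenvalues.} For $n$ prime to $m$, these $u_j$ and $E_{\mathfrak a}(z,\frac12+it)$ are eigenfunctions of $T_n$ with eigenvalues $\ll n^{1/2+7/64+\eps}$ \cite{KS}.

\item[(C)] \emph{Periods.} If $(m,r)$ is admissible and $f$ is a newform of level $m$ with parameter $t$, then
$$ |W_m(f)|^2\ll m^K(1+|t|)^{-1+\eps}\,\Delta_0^{1/2}\,L(\tfrac12,f)\,L(\tfrac12,f\otimes\chi). $$
This is Waldspurger's formula \cite{Wa}, together with the lower bound for $L(1,\mathrm{Ad}f)$ of \cite{HL}. The explicit form is in \cite{Po} when the primes dividing $m$ split in $\mathbb{Q}(\sqrt{\Delta_0})$, and in \cite[Theorem 4.1]{MW} when they may also ramify. The period vanishes if $f$ is odd or if a local root number is unfavourable. Hecke's formula for Eisenstein series gives likewise
$$ \big|W_1(E(\cdot,\tfrac12+it))\big|\ll(1+|t|)^{-1/2+\eps}\,\Delta_0^{1/4}\,\big|\zeta(\tfrac12+it)L(\tfrac12+it,\chi)\big|. $$
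By the class number formula and Siegel's theorem, $W_1(1)\gg\Delta_0^{1/2-\eps}$.

\item[(D)] \emph{Subconvexity.} For a newform $f$ of level $m$ with parameter $t$,
$$ L(\tfrac12,f\otimes\chi)\ll(m(1+|t|))^K\Delta_0^{3/8+\eps} $$
by \cite[Theorem 2]{BH}, and $L(\frac12,f)\ll(m(1+|t|))^K$ by convexity. Also $L(\frac12+it,\chi)\ll(\Delta_0(1+|t|))^{3/16+\eps}$ \cite{HB}.

\item[(E)] \emph{Moments.} The values $L(\frac12,f)$ and $L(\frac12,f\otimes\chi)$ are non-negative. As $\Delta_0$ is odd and squarefree, \cite[Theorem 1.1]{Yo}, which extends \cite{CI}, gives for $T\geq0$
$$ \sum_{T\leq t_f\leq T+1}L(\tfrac12,f\otimes\chi)^3+\int_T^{T+1}|L(\tfrac12+it,\chi)|^6\,dt\ll(\Delta_0(T+1))^{1+\eps}, $$
where $f$ runs over the newforms of level dividing $\Delta_0$. For newforms of a fixed level and $T\geq1$, the spectral large sieve \cite{DI} gives $\sum_{|t_f|\leq T}L(\frac12,f)^2\ll T^{2+\eps}$. Finally, $\int_0^T|\zeta(\frac12+it)|^4dt\ll T^{1+\eps}$.
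\end{enumerate}

\section{Main results}

We begin with the dictionary. Put $\rho=e^{2\pi i/3}$ and $B=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

\begin{prps}\label{prps-dictionary}
Let $N$ be sufficiently large, and let $n>0$ be odd with $0<\Delta=n^2-12N\leq N^{2/3}$. Let $F$ be a form of discriminant $\Delta$ such that
$$ C_{F,n}\tbinom11\equiv0\pmod 3\qquad\text{and}\qquad\dist(\rho,S_F)\leq R\leq1 . $$
Then $A=C_{F,n}B^{-1}=\left(\begin{smallmatrix} l&-y\\ -x&h\end{smallmatrix}\right)$ is an integer matrix of determinant $N$ with $0<x,y<\min(l,h)$, and
$$ l+h-\min(x,y)\leq\frac n2+R\sqrt\Delta . $$
Any common prime factor of the entries of $A$ divides both $n$ and $N$.
\end{prps}

\begin{proof}
The columns $(2,-1)$ and $(-1,2)$ of $3B^{-1}$ are congruent to $-(1,1)$ modulo $3$, so $A$ is integral. Its determinant is $(n^2-\Delta)/12=N$. A prime dividing all its entries divides $\det A=N$ and the trace $n$ of $AB$.

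Write $F=[a,b,c]$. Comparing entries in $C_{F,n}=AB$ gives
$$ a=h-2x,\qquad b=2h-2l-x+y,\qquad c=2y-l,\qquad n=2(l+h)-(x+y). $$
Hence
$$ 2a-b+2c=3(y-x),\qquad l+h-\min(x,y)=\tfrac12\big(n+|x-y|\big). $$
By \eqref{eqn-distance} at $z=\rho$ we have $|2a-b+2c|=\sqrt{3\Delta}\,\sinh\dist(\rho,S_F)$. So $|x-y|\leq\sqrt{\Delta/3}\,\sinh R\leq R\sqrt\Delta$, which gives the stated bound.

The identity
$$ 3\Delta+(2a-b+2c)^2=2\big((a-b)^2+(b-c)^2+(c-a)^2\big) $$
shows that the differences of $a,b,c$ are $\ll\sqrt\Delta$. Since $2a-b+2c\ll\sqrt\Delta$ as well,
\begin{equation}\label{eqn-size}
\dist(\rho,S_F)\leq1\quad\Longrightarrow\quad a,b,c\ll\sqrt\Delta .
\end{equation}
Thus $A=\frac n2B^{-1}+O(\sqrt\Delta)$. In other words $l,h=\frac n3+O(N^{1/3})$ and $x,y=\frac n6+O(N^{1/3})$. As $n>\sqrt{12N}$, we get $0<x,y<\min(l,h)$ for large $N$.
\end{proof}

Next we count the forms with prescribed lines whose geodesics pass near $\rho$.

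\begin{prps}\label{prps-equidistribution}
Let $\Delta$ be as in Section \ref{section-forms}. There is a number $X(\Delta)\gg\Delta^{1/2-\eps}$ with the following property. Let $(m,r)$ be admissible, choose $\ell_p\in\mathbb{P}^1(\mathbb{F}_p)$ for each $p\mid m$, and let $0<R\leq1$. Then
$$ \sum_F w_R(F,\rho)=\frac{X(\Delta)}{\psi(m)}+\mathcal{E}, $$
where $F$ runs over the forms of discriminant $\Delta$ with $\ell_p(F,r)=\ell_p$ for all $p\mid m$, and:
\begin{enumerate}
\item $\mathcal{E}\ll(m/R)^K\Delta^{7/16+\eps}$ in all cases;
\item $\mathcal{E}\ll R^{-3/2-\eps}\Delta^{5/12+\eps}$ if $m\in\{1,3\}$ and $m\mid\Delta_0$.
\end{enumerate}
\end{prps}

\begin{proof}
Choose $\gamma\in\SL_2(\Z)$ whose first column spans $\ell_p$ for each $p\mid m$. Replacing $F$ by $F\circ\gamma$ shows that our sum is $\cN(\Delta,r;z)$ at the point $z=\gamma^{-1}\rho$.

Let $\mathcal{K}_R(z,z')=\sum_{g\in\Gamma_0(m)/\pm1}\kappa_R(z,gz')$. Unfolding the closed geodesics gives $\cN(\Delta_0,r_0;z)=W_m(\mathcal{K}_R(z,\cdot))$. The spectral expansion of $\mathcal{K}_R$ converges uniformly on compact sets \cite[Theorem 7.4]{Iw}. Together with Lemma \ref{lemma-old} it gives
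\begin{align*}
\cN(\Delta_0,r_0;z)={}&\frac{3W_1(1)}{\pi\psi(m)}+\sum_j\hat\kappa_R(t_j)\,u_j(z)\,\overline{W_m(u_j)}\\
&+\frac1{4\pi}\sum_{\mathfrak a}\int_{\mathbb R}\hat\kappa_R(t)\,E_{\mathfrak a}(z,\tfrac12+it)\,\overline{W_m(E_{\mathfrak a}(\cdot,\tfrac12+it))}\,dt .
\end{align*}
Here $\hat\kappa_R(t)$ is the integral of $\kappa_R$ against the spherical function of parameter $t$. That function is bounded by $1$, so integrating by parts with the Laplacian gives
\begin{equation}\label{eqn-decay}
\hat\kappa_R(t)\ll_J(1+R|t|)^{-J}\qquad\text{for every }J\geq0 .
\end{equation}

Apply the operator of Lemma \ref{lemma-hecke}. It multiplies the constant term by
$$ P(k)=\sum_{e\mid k}\mu(e)\chi(e)\sigma(k/e)=\prod_{p^j\| k}\big(\sigma(p^j)-\chi(p)\sigma(p^{j-1})\big)\geq k, $$
where $\sigma$ is the sum of divisors. We set $X(\Delta)=\frac3\pi P(k)W_1(1)$. This does not depend on $m$, and it is $\gg\Delta^{1/2-\eps}$ by (C). By (B), every other term is multiplied by a factor $\ll k^{39/64+\eps}$.

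For $T\geq1$ we have, uniformly in $m$ and $\gamma$,
\begin{equation}\label{eqn-weyl}
\sum_{|t_j|\leq T}|u_j(z)|^2+\sum_{\mathfrak a}\int_{-T}^T|E_{\mathfrak a}(z,\tfrac12+it)|^2\,dt\ll T^2 .
\end{equation}
To see this, take $R'=c/T$ with $c$ a small absolute constant, so that $|\hat\kappa_{R'}(t)|\geq\frac12$ for $|t|\leq T$. At most three elements of $\SL_2(\Z)/\pm1$ move $z$ by less than $2R'$, namely those which fix it. Hence $\|\mathcal{K}_{R'}(z,\cdot)\|^2\ll T^2$, and \eqref{eqn-weyl} is Bessel's inequality.

Let $\Sigma(T)$ denote the sum of $|u_j(z)W_m(u_j)|$ and the integrals of $|E_{\mathfrak a}W_m(E_{\mathfrak a})|$ over the range $T\leq1+|t|<2T$. By (A) and Lemma \ref{lemma-old}, the periods that occur are combinations of the periods estimated in (C).

\emph{Proof of (1).} By (C) and (D) each period is $\ll(mT)^K\Delta_0^{1/4+3/16+\eps}$. By \eqref{eqn-weyl} and the count in (A), we get $\Sigma(T)\ll(mT)^K\Delta_0^{7/16+\eps}$. Summing over dyadic $T$ with \eqref{eqn-decay},
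$$ \mathcal{E}\ll(m/R)^Kk^{39/64+\eps}\Delta_0^{7/16+\eps}\ll(m/R)^K\Delta^{7/16+\eps}. $$

\emph{Proof of (2).} Let $f_j$ be the newform underlying $u_j$. Its level divides $\Delta_0$, and each newform occurs at most twice. By (C), the cuspidal part of $\Sigma(T)$ is
$$ \ll\Delta_0^{1/4}T^{-1/2+\eps}\sum_{|t_j|\leq2T}|u_j(z)|\,L(\tfrac12,f_j\otimes\chi)^{1/2}L(\tfrac12,f_j)^{1/2}. $$
We apply H\"older's inequality with exponents $2,6,4,12$, the last on the constant function. By \eqref{eqn-weyl}, (E) and (A), the sum is
$$ \ll(\Delta_0T)^\eps\,(T^2)^{1/2}(\Delta_0T^2)^{1/6}(T^2)^{1/4}(T^2)^{1/12}=\Delta_0^{1/6+\eps}T^{2+\eps}. $$
The same exponents bound the corresponding integral of $|E_{\mathfrak a}|\,|L(\frac12+it,\chi)|\,|\zeta(\frac12+it)|$ by $\Delta_0^{1/6+\eps}T^{3/2+\eps}$. Hence $\Sigma(T)\ll\Delta_0^{5/12+\eps}T^{3/2+\eps}$. Summing over dyadic $T$ with \eqref{eqn-decay},
$$ \mathcal{E}\ll R^{-3/2-\eps}k^{39/64+\eps}\Delta_0^{5/12+\eps}\ll R^{-3/2-\eps}\Delta^{5/12+\eps}. \qedhere $$
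\end{proof}

Two elementary lemmas remain. The first chooses the discriminant. The second handles primes too large for Proposition \ref{prps-equidistribution}(1).

\begin{lemma}\label{lemma-trace}
Let $\theta\in\{1,3\}$ and $0<\eps<\frac1{10}$. For all large $N$ there is an integer $n=\theta n'$ with $\gcd(n',6N)=1$ such that
$$ 2\sqrt{3N}+1\leq n\leq2\sqrt{3N}+N^\eps $$
and $\Delta=n^2-12N$ is not a square. For such $n$ we have $\Delta\equiv1\pmod4$ and $N^{1/2}\leq\Delta\ll N^{1/2+\eps}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the divisor function. An interval of length $J$ contains $J\varphi(6N)/6N+O(\tau(6N))$ integers prime to $6N$. So there are $\gg N^{\eps/2}$ candidates for $n$. If $n^2-12N=s^2$, then $n-s$ divides $12N$ and determines $n$. This excludes at most $\tau(12N)\ll N^{\eps/4}$ candidates. The assertions about $\Delta$ are immediate.
\end{proof}

\begin{lemma}\label{lemma-large}
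Let $\Delta$ be as in Section \ref{section-forms}, fix a primitive vector $v\in\Z^2$, and let $p\nmid\Delta$ be a prime. The number of forms $F$ of discriminant $\Delta$ with $\dist(\rho,S_F)\leq1$ and $p\mid F(v)$ is $\ll_v\Delta^{1/2+\eps}/p$.
\end{lemma}

\begin{proof}
The bound \eqref{eqn-size} holds for any positive discriminant, and it survives a fixed change of basis taking $v$ to $(1,0)$. It therefore suffices to count the forms $[a,b,c]$ with $a,b\ll\sqrt\Delta$ and $p\mid a$. Here $a\neq0$ because $\Delta$ is not a square, so $a$ and $b$ determine $c$.

Write $|a|=pa'$. The congruence $b^2\equiv\Delta\pmod{|a|}$ has $\ll|a|^\eps\gcd(a,\Delta)^{1/2}$ solutions, and $\gcd(a,\Delta)=\gcd(a',\Delta)$. Each solution gives $\ll\sqrt\Delta/|a|$ values of $b$. The total is
$$ \ll\frac{\Delta^{1/2+\eps}}{p}\sum_{a'\ll\sqrt\Delta}\frac{\gcd(a',\Delta)^{1/2}}{a'}\ll\frac{\Delta^{1/2+\eps}}p . \qedhere $$
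\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The lower bound was recalled in the introduction, so we prove the upper bound. We may assume that $N$ is large. Take $n=3n'$ from Lemma \ref{lemma-trace}. Fix a small $\eta>0$ and put $R=\Delta^{-1/18+\eta}$. Then $R^{-3/2}\Delta^{5/12}=\Delta^{1/2-3\eta/2}$, so for $\eps$ small the main term in Proposition \ref{prps-equidistribution}(2) exceeds the error. The same is true with $\Delta/9$ in place of $\Delta$.

\emph{The case $3\nmid N$.} Here $3$ divides $\Delta=9n'^2-12N$ exactly once. So $3\mid\Delta_0$ and $(3,n)$ is admissible. Proposition \ref{prps-equidistribution}(2) with $\ell_3=\langle(1,1)\rangle$ gives a form $F$ satisfying the hypotheses of Proposition \ref{prps-dictionary}. Since $\gcd(n,N)=1$, the entries of the resulting matrix $A$ have no common factor.

\emph{The case $3\mid N$.} Here $\Delta'=\Delta/9=n'^2-4N/3$ is a non-square congruent to $1$ modulo $4$. Proposition \ref{prps-equidistribution}(2) with $m=1$ gives a form $F'$ of discriminant $\Delta'$ with $\dist(\rho,S_{F'})<R$. The sum of $C_{F',n'}$ and $C_{-F',n'}$ is the scalar $n'$, which is prime to $3$. After replacing $F'$ by $-F'$ if necessary, we may assume that $C_{F',n'}\binom11\not\equiv0\pmod3$.

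The form $F=3F'$ has $C_{F,n}=3C_{F',n'}$, so it satisfies the hypotheses of Proposition \ref{prps-dictionary}. The matrix $A=C_{F',n'}\cdot3B^{-1}$ is non-zero modulo $3$ by our choice of sign. Since $\gcd(n,N)=3$, its entries have no common factor.

In both cases Lemma \ref{lemma-L} and Proposition \ref{prps-dictionary} give
$$ d(N)\leq\frac n2+\Delta^{4/9+\eta}\leq\sqrt{3N}+O\big(N^{2/9+\eta+\eps}\big). $$
As $\eta$ and $\eps$ are arbitrarily small, the first assertion follows.

For each prime $p\mid N$ the kernel of $A$ modulo $p$ is a line. It contains at most one of $(1,0)$, $(0,1)$, $(1,1)$. If $N$ has at most two prime factors, one of these three vectors lies in none of the kernels, and Lemma \ref{lemma-L} bounds $d_1(N)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unit}]
Let $N$ be large and take $n$ from Lemma \ref{lemma-trace} with $\theta=1$. Then $\Delta$ is prime to $6N$. Give each form $F$ of discriminant $\Delta$ with $\ell_3(F,n)=\langle(1,1)\rangle$ the weight $w_R(F,\rho)$, where $R$ is chosen below.

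For a prime $p\geq5$ dividing $N$, say that $F$ is \emph{bad at $p$} if $\ell_p(F,n)$ is spanned by one of
$$ (2,-1),\qquad(-1,2),\qquad(1,1). $$
These three lines are distinct modulo $p$. The matrix $B$ sends them to the lines spanned by $(1,0)$, $(0,1)$ and $(1,1)$.

Let $q$ be a squarefree divisor of $N$ prime to $6$. Then $(3q,n)$ is admissible. Put $X=X(\Delta)/4$ and $g(q)=\prod_{p\mid q}\frac3{p+1}$. Summing Proposition \ref{prps-equidistribution}(1) over the choices of lines shows that the forms bad at every $p\mid q$ have total weight
\begin{equation}\label{eqn-sieve}
g(q)X+O\big((q/R)^K\Delta^{7/16+\eps}\big).
\end{equation}
Fix the constant $K$ in \eqref{eqn-sieve}, and put $\eta=1/(200K)$ and $R=N^{-\eta}$. From now on $\eps$ is small in terms of $\eta$. For $q\leq R^{-2}$ we have $(q/R)^K\leq N^{3/200}$, while $\Delta^{1/16}\geq N^{1/32}$. So for these $q$ the error in \eqref{eqn-sieve} is $O(XN^{-1/100})$. We now treat the prime factors $p\geq5$ of $N$ in three ranges.

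\emph{Small primes: $p\leq(\log N)^2$.} By Mertens' theorems, over these primes
$$ S=\sum_pg(p)\ll\log\log\log N,\qquad\prod_p(1-g(p))\gg(\log\log N)^{-3}. $$
Let $j$ be the least odd integer exceeding $\log\log N$. A product $q$ of at most $j$ small primes satisfies $q\leq(\log N)^{2j}=N^{o(1)}$. By the Bonferroni inequalities and \eqref{eqn-sieve}, the forms bad at no small prime have total weight at least
$$ X\Big(\prod_p(1-g(p))-\frac{S^{j+1}}{(j+1)!}\Big)-O\big(XN^{-1/100+o(1)}\big)\gg\frac{X}{(\log\log N)^3}. $$
Here we used $S^{j+1}/(j+1)!\ll1/\log N$.

\emph{Medium primes: $(\log N)^2<p\leq R^{-2}$.} There are $O(\log N)$ of them, and each has $g(p)\leq3/(\log N)^2$. By \eqref{eqn-sieve}, the forms bad at one of them have total weight $O(X/\log N)$.

\emph{Large primes: $p>R^{-2}$.} If $v$ spans $\ell_p(F,n)$, then $F(v)=\det(v,C_{F,n}v)\equiv0\pmod p$. Each weight is $\ll R^{-1}$, so by Lemma \ref{lemma-large} the forms bad at a large prime have total weight
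$$ \ll(\log N)\,R^{-1}\Delta^{1/2+\eps}R^2\ll XN^{-\eta/2}. $$

Comparing the three estimates, we find a form $F$ of positive weight which is bad at no prime. Let $A=C_{F,n}B^{-1}$ be the matrix given by Proposition \ref{prps-dictionary}. Its entries have no common factor, since $\gcd(n,N)=1$. For $p\geq5$ dividing $N$, its kernel modulo $p$ is $B\,\ell_p(F,n)$, which contains none of $(1,0)$, $(0,1)$, $(1,1)$. Its kernels modulo $2$ and modulo $3$ each contain at most one of these vectors. Hence one of the three lies in none of the kernels, and Lemma \ref{lemma-L} gives
$$ d_1(N)\leq\frac n2+R\sqrt\Delta\leq\sqrt{3N}+O\big(N^{1/4-\eta+\eps}\big). $$
The theorem follows with $\delta=\eta/2$.
\end{proof}

\end{document}
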